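# A short proof of Tsirelson's theorem on unitless product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsirelson showed that the Gaussian noises with covariance $1/(|t|\ln^\alpha(1/|t|))$ near the origin, $\alpha>1$, give a continuum of non-isomorphic product systems without units. We give a short proof of the whole theorem, including the construction of the systems and their measurability. The main new observation is that an isomorphism between these systems must carry multiplication operators to multiplication operators. A Gaussian conditional expectation then tells the systems apart.

## 1. Introduction

A *product system* [A1, A2] is a family $(H_t)_{t>0}$ of separable complex Hilbert spaces with an associative multiplication that induces unitaries $H_s\otimes H_t\to H_{s+t}$. The disjoint union of the $H_t$ must be a standard Borel space, isomorphic as a Hilbert bundle to $(0,\infty)\times\ell^2$, and the multiplication must be Borel.

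A *unit* is a family of nonzero vectors $u_t\in H_t$ with $u_s\cdot u_t=u_{s+t}$. An *isomorphism* is a family of unitaries $\theta_t$ with $\theta_s x\cdot\theta_t y=\theta_{s+t}(x\cdot y)$. We will not need to assume that units or isomorphisms are measurable.

Let $B$ be an even function that is positive, decreasing and convex on $(0,\infty)$. Suppose that for some $\alpha>1$,
$$
B(t)=\frac1{t\ln^\alpha(1/t)}\qquad\text{for all small }t>0. \tag{1}
$$
Let $\xi$ be the centred Gaussian process, indexed by real $f\in L^2(\mathbb R)$ of bounded support, with
$$
\mathbb E\,\xi(f)\xi(g)=\iint f(s)g(t)B(s-t)\,ds\,dt .
$$
Lemma 1 below shows that this form is positive. We work on the probability space generated by $\xi$, with measure $P$, and all $\sigma$-fields contain the null sets. The shift $\xi(f)\mapsto\xi(f(\cdot-s))$ extends to a law-preserving automorphism $U_s$ of the algebra of random variables.

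An *elementary set* is a finite union of bounded intervals, taken modulo finite sets. For such a set put
$$
\mathcal F_E=\sigma\big(\xi(f):f\in L^2_{\mathbb R}(E)\big),\qquad H_E=L^2(\mathcal F_E,P),\qquad H_t=H_{(0,t)}.
$$

**Theorem A** (Tsirelson [T1]).

1. *For $s,t>0$ there is a unique $\mathcal F_{(0,s+t)}$-measurable probability density $D_{s,t}>0$ under which $\mathcal F_{(0,s)}$ and $\mathcal F_{(s,s+t)}$ are independent and keep their laws. The spaces $H_t$ form a product system under*
$$
x\cdot y=\sqrt{D_{s,t}}\;x\;U_sy\qquad(x\in H_s,\ y\in H_t).
$$
2. *This product system has no unit.*
3. *If $B$ and $\tilde B$ have different exponents $\alpha\ne\tilde\alpha$, their product systems are not isomorphic.*

*In particular, there is a continuum of non-isomorphic unitless product systems.*

These are exactly the systems of [T1]. Vectors are written there as "square roots of measures" $x\sqrt P$, and dividing by $\sqrt P$ gives the formula above.

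### Previous work

The first unitless example is due to Powers [P]. The Gaussian construction was outlined by Tsirelson and Vershik [TV].

The proof in [T1] develops a geometry of Hilbert norms modulo Hilbert–Schmidt perturbations, an invariant based on asymptotics of density matrices, and Borel structures on spaces of $\sigma$-fields. Tsirelson later characterized the noises that factorize up to a density, using the Ibragimov–Solev theorem [T2], and gave a revised treatment in [T3, §§8–13].

The simplest earlier route I know is that of Bhat and Srinivasan [BS]. They construct the systems by a functorial extension of Shale's theorem and recover Tsirelson's invariant from limits of von Neumann algebras generated by Weyl operators. One still needs the Fourier estimates that show the construction applies and that evaluate the invariant.

Other unitless examples appear in [IS] and [Fl]. See [I] for a survey.

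### What is new

We prove the following rigidity statement, which to my knowledge is new. Tildes denote the objects built from a second function $\tilde B$.

**Theorem B.** *If $(\theta_t)$ is an isomorphism between the systems of $B$ and $\tilde B$, then for every elementary $E\subset(0,1)$,*
$$
\theta_1\,L^\infty(\mathcal F_E)\,\theta_1^*=L^\infty(\tilde{\mathcal F}_E),
$$
*where random variables act by multiplication.*

This is false for white noise, whose product system has the Fourier–Wiener transform as an automorphism. Here it follows from a single commutation argument. It replaces the general invariance theorems of [T1, T3, BS], so we need no density matrices, Fock spaces or Weyl relations.

Two further simplifications make the proof self-contained.

* We view an interval as half of a circle. The covariance becomes exactly diagonal, and every cut-off becomes an orthogonal projection plus a Hilbert–Schmidt operator. This gives the factorization over any finite partition at once, with no separate invertibility argument. It also reduces the estimates of [T1, §10] to Parseval's identity.
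* Associativity and measurability, which occupy much of [T1, §§3, 6, 7], both follow from the uniqueness of the density.

The comb-shaped sets of Section 4, their critical density, and the idea that a unit would make a random variable independent of itself are Tsirelson's. Taking strong limits in local algebras follows [BS]. Lemma 1 uses Pólya's representation of convex functions, and the sum (3) is a relative of the conditions in [T1, Lemma 9.6] and [T2].

### Standard facts used

**(F1) Uniqueness of characteristic functions.** Let $V$ be a linear space of real random variables. An integrable $\sigma(V)$-measurable variable $x$ is determined by the numbers $\mathbb E[xe^{iX}]$, $X\in V$. In particular, the variables $e^{iX}$ are total in $L^2(\sigma(V))$.

**(F2) Equivalence of Gaussian measures** [Fe]. Let $K\subset L^2_{\mathbb R}(P)$ be a separable closed space of centred Gaussian variables. Let $S$ be a positive invertible operator on $K$ with $S-1$ Hilbert–Schmidt. Then there is a $\sigma(K)$-measurable probability density $D>0$ under which each $X\in K$ is centred Gaussian with variance $\langle SX,X\rangle$. This is Kakutani's theorem [Ka] applied in an eigenbasis of $S$.

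**(F3) Borel graph theorem** [Ke, Theorem 14.12]. A map between standard Borel spaces is Borel if its graph is Borel.

We write $\lesssim$ and $\asymp$ for one-sided and two-sided bounds up to positive constants.

## 2. The covariance on a circle

Fix $T>0$ and regard an interval of length $T$ as half of the circle $\mathbb T=\mathbb R/2T\mathbb Z$. Put
$$
e_k(t)=\frac{e^{i\pi kt/T}}{\sqrt{2T}},\qquad \hat f(k)=\int_{\mathbb T}f\,\overline{e_k},\qquad w_k=w_{-k}=\int_{-T}^TB(t)e^{-i\pi kt/T}\,dt .
$$
Convolution with the periodic extension of $B|_{[-T,T]}$ has eigenvectors $e_k$ and eigenvalues $w_k$. So for real $f$ supported in our interval,
$$
\iint f(s)f(t)B(s-t)\,ds\,dt=\sum_k w_k|\hat f(k)|^2. \tag{2}
$$
Write $L_k=\ln(|k|+2)$.

**Lemma 1.** *For $k\ge0$ we have $w_k\asymp L_k^{1-\alpha}$ and $|w_{k+1}-w_k|\lesssim L_k^{-\alpha}/(k+2)$.*

*Proof.* Since $B$ is convex and decreasing, the formula $\mu((t,T])=-B'(t+)$, $0<t<T$, defines a positive measure on $(0,T]$. Then
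$$
B(t)=B(T)+\int(s-|t|)_+\,\mu(ds)\qquad(0<|t|\le T).
$$
By (1), the measure $\nu(ds)=s^2\mu(ds)$ has density $s^2B''(s)\sim2/(s\ln^\alpha(1/s))$ near $0$. In particular, it is finite. Taking Fourier transforms of the triangle functions gives
$$
w_k=2TB(T)\,\delta_{k0}+W(\pi k/T),\qquad W(\lambda)=\int\varphi(\lambda s)\,\nu(ds),\qquad \varphi(x)=\frac{2(1-\cos x)}{x^2}.
$$
The function $W$ is strictly positive and tends to $0$ at infinity. For large $\lambda$,
$$
W(\lambda)\gtrsim\nu\big((0,1/\lambda)\big)\asymp\ln^{1-\alpha}\lambda .
$$
Since $|\varphi'(x)|\lesssim1/(1+x^2)$, we also have, for large $\lambda$,
$$
|W'(\lambda)|\lesssim\int_0^{\lambda^{-1/2}}\frac{ds}{(1+\lambda^2s^2)\ln^\alpha(1/s)}+\int_{s>\lambda^{-1/2}}\frac{\nu(ds)}{\lambda^2s}\lesssim\frac1{\lambda\ln^\alpha\lambda}.
$$
This bounds $w_{k+1}-w_k$. Integrating it from $\lambda$ to $\infty$ gives $W(\lambda)\lesssim\ln^{1-\alpha}\lambda$. ∎

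Let $G$ be the completion of $L^2(\mathbb T)$ in the weaker norm $\|f\|_G^2=\sum w_k|\hat f(k)|^2$.

**Lemma 2.** *For elementary $E\subset\mathbb T$, multiplication by $1_E$ extends to a bounded operator $Q_E$ on $G$. If $E$ and $F$ are disjoint, then $Q_E^*Q_F$ is Hilbert–Schmidt.*

*Proof.* Let $q_E=(q_{jk})$ be the matrix of multiplication by $1_E$ in the basis $(e_k)$. It is an orthogonal projection on $\ell^2(\mathbb Z)$, and $q_Eq_F=0$ for disjoint sets. Also $|q_{jk}|\le C_E/|j-k|$ for $j\ne k$.

In the orthonormal basis $(e_k/\sqrt{w_k})$ of $G$, the same multiplication has matrix $(\sqrt{w_j/w_k}\,q_{jk})$. Both claims follow if this matrix differs from $q_E$ by a Hilbert–Schmidt matrix.

We have $|\sqrt{w_j/w_k}-1|\le|w_j-w_k|/\sqrt{w_jw_k}$. Since $w$ is even and $|j-k|\ge\big||j|-|k|\big|$, it suffices to show that
$$
\sum_{j>k\ge0}\frac{(w_j-w_k)^2}{w_jw_k\,(j-k)^2}<\infty. \tag{3}
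$$
Put $r=(j+2)/(k+2)>1$. Then $L_j\lesssim L_k(1+\ln r)$, and Lemma 1 gives $|w_j-w_k|\lesssim L_k^{-\alpha}\ln r$. So the general term of (3) is at most a constant times
$$
\frac1{(k+2)^2L_k^2}\cdot\frac{(1+\ln r)^{\alpha-1}\ln^2r}{(r-1)^2}\lesssim\frac{r^{-3/2}}{(k+2)^2L_k^2}.
$$
Finally, $\sum_{j>k}r^{-3/2}\le2(k+2)$ and $\sum_{k\ge0}1/((k+2)L_k^2)<\infty$. ∎

## 3. The product system: proof of Theorem A(1)

**The density.** Let $E$ be the disjoint union of elementary sets $E_1,\dots,E_m$. Choose $T$ so that $E$ lies in an interval of length $T$. By (2), $\xi$ identifies the closure of $L^2_{\mathbb R}(E)$ in $G$ with a Gaussian space that generates $\mathcal F_E$.

On this space $f=\sum_iQ_{E_i}f$. Hence the bounded quadratic form $\sum_i\|Q_{E_i}f\|_G^2$ is at least $\|f\|_G^2/m$. It differs from $\|f\|_G^2$ by the form $\sum_{i\ne j}\langle Q_{E_i}f,Q_{E_j}f\rangle_G$, which is Hilbert–Schmidt by Lemma 2.

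So (F2) gives an $\mathcal F_E$-measurable density $D=D(E_1,\dots,E_m)>0$ under which $\xi(f)$, for $f\in L^2_{\mathbb R}(E)$, is centred Gaussian with variance $\sum_i\|1_{E_i}f\|_G^2$. Under this density the $\mathcal F_{E_i}$ are independent and keep their laws. That is,
$$
\mathbb E[D\,x_1\cdots x_m]=\mathbb Ex_1\cdots\mathbb Ex_m\qquad\text{for all }\mathcal F_{E_i}\text{-measurable }x_i\ge0. \tag{4}
$$
The $\mathcal F_{E_i}$ generate $\mathcal F_E$. Therefore (4) determines $D$ uniquely, and
$$
x_1\otimes\dots\otimes x_m\longmapsto\sqrt D\;x_1\cdots x_m \tag{5}
$$
is a unitary from $H_{E_1}\otimes\dots\otimes H_{E_m}$ onto $H_E$.

**Associativity.** By uniqueness, $D$ is symmetric in its arguments, is covariant under the shifts $U_s$, and satisfies
$$
D(E_1,\dots,E_m)=D(E_1\cup E_2,E_3,\dots,E_m)\,D(E_1,E_2).
$$
Indeed, the right side satisfies (4). So the identifications (5) are compatible with reordering, shifting and regrouping. In particular, the multiplication in Theorem A is associative.

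**Measurability.** Let $\Pi_t$ be the orthogonal projection of the separable space $L^2(P)$ onto $H_t$. It increases with $t$, so $(t,x)\mapsto\Pi_tx$ is Borel. The disjoint union of the $H_t$ is therefore the Borel subset $\{(t,x):\Pi_tx=x\}$ of $(0,\infty)\times L^2(P)$. Take a dense sequence $(x_k)$ in $L^2(P)$ and apply the Gram–Schmidt process to $(\Pi_tx_k)_k$, skipping zero vectors. This gives orthonormal bases of $H_t$ that are Borel in $t$, and hence the required trivialization.

By (F1), $\sqrt{D_{s,t}}$ is the only $d\in L^2(P)$ such that $d\ge0$, $\Pi_{s+t}d=d$, and
$$
\mathbb E\big[d^2e^{i\xi(f1_{(0,s+t)})}\big]=\mathbb Ee^{i\xi(f1_{(0,s)})}\;\mathbb Ee^{i\xi(f1_{(s,s+t)})}\qquad\text{for all }f.
$$
Both sides are continuous in $(s,t,d)$, so the last condition defines a closed set. Thus $(s,t)\mapsto\sqrt{D_{s,t}}$ has a Borel graph, and it is Borel by (F3).

The unitary group $(U_s)$ is strongly continuous, as one checks on the variables $e^{i\xi(f)}$. Pointwise multiplication is continuous for convergence in probability. That topology has the same Borel sets in $L^2(P)$ as the norm topology, because closed norm balls are closed in probability by Fatou's lemma. Hence $\sqrt{D_{s,t}}\,x\,U_sy$ is Borel in $(s,t,x,y)$. ∎

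## 4. The noise seen through a comb

From now on $T=1$ and $I=(0,1)$. Given $\varepsilon_n\in(0,1)$, define the combs
$$
E_n=\bigcup_{k=0}^{n-1}\Big(\frac kn,\frac{k+\varepsilon_n}n\Big)\subset I.
$$
In the limit, a thick comb sees the whole noise and a thin comb sees nothing.

**Lemma 3.**

(a) *If $\varepsilon_n\ln^{\alpha-1}n\to\infty$, then $\varepsilon_n^{-1}\xi(p1_{E_n})\to\xi(p1_I)$ in $L^2(P)$ for every real trigonometric polynomial $p$ on $\mathbb T$.*

(b) *If $\varepsilon_n\ln^{\alpha-1}n\to0$, then $\mathbb E[x\mid\mathcal F_{E_n}]\to\mathbb Ex$ in $L^2(P)$ for every $x\in H_I$.*

*Proof.* Let $h_n$ be the $1/n$-periodic function on $\mathbb T$ that equals $1_{E_n}$ on $I$. Its Fourier coefficients vanish off $2n\mathbb Z$, and
$$
\sum_k|\hat h_n(k)|^2=2\varepsilon_n,\qquad |\hat h_n(2nm)|\le\frac1{|m|}\quad(m\ne0).
$$
Since $w_{k+1}\asymp w_k$, multiplication by a trigonometric polynomial is bounded both for $\|\cdot\|_G$ and for the dual norm $\|h\|_*^2=\sum|\hat h(k)|^2/w_k$.

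(a) The function $g_n=h_n/\varepsilon_n-1$ has only frequencies $|k|\ge2n$. By Lemma 1,
$$
\|g_n\|_G^2\lesssim\varepsilon_n^{-1}\ln^{1-\alpha}n\to0 .
$$
Hence $Q_I(pg_n)\to0$ in $G$, which is the claim by (2).

(b) Treating $|m|\le n$ and $|m|>n$ separately, we get
$$
\|h_n\|_*^2\lesssim\varepsilon_n\ln^{\alpha-1}n+\sum_{m>n}\frac{\ln^{\alpha-1}m}{m^2}\to0 .
$$
If $g\in L^2(E_n)$ and $\|g\|_G\le1$, then $g=gh_n$, so the Cauchy–Schwarz inequality gives
$$
|\langle g,e_k\rangle_G|=w_k\Big|\int g\,\overline{e_kh_n}\Big|\le w_k\|e_kh_n\|_*.
$$
For fixed $k$, the right side tends to $0$. The $e_k$ are total in $G$. So for every $f\in G$ we have $\langle g,f\rangle_G\to0$ uniformly over such $g$.

Now let $X=\xi(f)$ with $f\in L^2_{\mathbb R}(I)$. Let $Y_n$ be its orthogonal projection onto the closure of $\xi(L^2_{\mathbb R}(E_n))$. We have just shown that $Y_n\to0$. Since $X-Y_n$ is independent of $\mathcal F_{E_n}$,
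$$
\mathbb E[e^{iX}\mid\mathcal F_{E_n}]=e^{iY_n}\,\mathbb Ee^{i(X-Y_n)}\to\mathbb Ee^{iX}.
$$
The variables $e^{iX}$ are total in $H_I$, so (b) follows. ∎

## 5. Units and isomorphisms

### Local algebras

For elementary $E\subset I$ write $E^c=I\setminus E$. By (5), $H_I=H_E\otimes H_{E^c}$. Put $\mathcal A_E=\mathcal B(H_E)\otimes1$, so that $\mathcal A_E$ commutes with $\mathcal A_{E^c}$. Let $M=L^\infty(\mathcal F_I)$ act on $H_I$ by multiplication. Then
$$
M\cap\mathcal A_E=L^\infty(\mathcal F_E). \tag{6}
$$
The inclusion $\supset$ is clear from (5). Conversely, suppose that $z\in M$ equals $A\otimes1$. Applying both to $1\otimes1=\sqrt D$ gives $z=A1\in H_E$.

Cut $I$ into intervals at the endpoints of $E$. With respect to this partition, the vector $u_1$ of a unit is a tensor product of vectors, and the map $\theta_1$ of an isomorphism is a tensor product of unitaries. Regrouping the factors gives
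$$
u_1\text{ is a product vector in }H_E\otimes H_{E^c},\qquad\theta_1\mathcal A_E\theta_1^*=\tilde{\mathcal A}_E. \tag{7}
$$

Let $\mathcal V\subset M$ be the set of variables $v=e^{i\xi(p1_I)}$, where $p$ is a real trigonometric polynomial. It is total in $H_I$ by (F1). If a bounded operator $A$ commutes with $\mathcal V$, then $A(v)=v\,A(1)$ for all $v\in\mathcal V$, so $A$ is multiplication by $A(1)$. Thus
$$
\text{the commutant of }\mathcal V\text{ is }M. \tag{8}
$$

Let $R_n$ be the comb with $\varepsilon_n=1/2$. For $v=e^{i\xi(p1_I)}$ put $a_n=e^{2i\xi(p1_{R_n})}$ and $b_n=e^{2i\xi(p1_{R_n^c})}=v^2\,\overline{a_n}$. By Lemma 3(a), both tend to $v$ in probability. Hence
$$
a_n\in\mathcal A_{R_n},\qquad b_n\in\mathcal A_{R_n^c},\qquad a_n\to v\ \text{ and }\ b_n\to v\ \text{ strongly}. \tag{9}
$$
So each $v\in\mathcal V$ can be approximated from either of two complementary sets, and these sets do not depend on $B$.

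### Proof of Theorem A(2)

Suppose that a unit exists, and put $\psi=u_1/\|u_1\|$. Take $v=e^{i\xi(1_I)}$. By (7),
$$
\langle a_n\psi,b_n\psi\rangle=\langle a_n\psi,\psi\rangle\,\langle\psi,b_n\psi\rangle .
$$
Letting $n\to\infty$ in (9) gives $1=\big|\mathbb E[v|\psi|^2]\big|^2$. So $v$ is constant on the event $\{\psi\ne0\}$, which has positive probability. This is impossible, because $\xi(1_I)$ is a nondegenerate Gaussian variable. ∎

### Proof of Theorem B

Write $\Phi(A)=\theta_1A\theta_1^*$. Let $v\in\mathcal V$ and $\tilde v\in\tilde{\mathcal V}$. Using (9) in each system, approximate $v$ by $a_n\in\mathcal A_{R_n}$ and $\tilde v$ by $\tilde b_n\in\tilde{\mathcal A}_{R_n^c}$.

By (7), $\Phi(a_n)$ lies in $\tilde{\mathcal A}_{R_n}$, so it commutes with $\tilde b_n$. In the limit, $\Phi(v)$ commutes with $\tilde v$.

Now (8) gives $\Phi(\mathcal V)\subset\tilde M$. Since $\tilde M$ is abelian, $\Phi^{-1}(\tilde M)$ commutes with $\mathcal V$, and (8) gives $\Phi^{-1}(\tilde M)\subset M$. By symmetry, $\Phi(M)=\tilde M$. The theorem follows from (6) and (7). ∎

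### Proof of Theorem A(3)

Suppose that $\tilde\alpha<\alpha$ and that an isomorphism exists. Choose $\delta$ with $\tilde\alpha-1<\delta<\alpha-1$, and let $E_n$ be the comb with $\varepsilon_n=\ln^{-\delta}n$ for $n\ge3$.

By Lemma 3(a) for $\xi$, the operators $v_n=e^{i\xi(1_{E_n})/\varepsilon_n}\in L^\infty(\mathcal F_{E_n})$ converge strongly to $v=e^{i\xi(1_I)}$. By Theorem B, $z_n=\Phi(v_n)$ and $z=\Phi(v)$ are random variables, and $z_n$ is $\tilde{\mathcal F}_{E_n}$-measurable. Applying these operators to the vector $1$ shows that $z_n\to z$ in $L^2(\tilde P)$. Therefore
$$
\big\|z-\tilde{\mathbb E}[z\mid\tilde{\mathcal F}_{E_n}]\big\|_2\le\|z-z_n\|_2\to0 .
$$
By Lemma 3(b) for $\tilde\xi$, the conditional expectations tend to the constant $\tilde{\mathbb E}z$. So $z$ is a scalar, and hence so is $v=\Phi^{-1}(z)$. But $e^{i\xi(1_I)}$ is not constant. ∎
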